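\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ideal}[1]{\langle#1\rangle}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\edim}{embdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Schulze's solvability criterion]
{A short proof of Schulze's solvability criterion for derivations of a fat point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schulze showed that the derivations of a finite-dimensional local complex algebra form a solvable Lie algebra if the algebra has few relations.
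We give a short proof in which the count of highest weights used so far is replaced by an elementary observation on the degrees of polynomial curves.
The same argument yields the solvability of Yau algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $h\in\calO=\CC\{x_1,\dots,x_n\}$ be the equation of an isolated hypersurface singularity, and let $J(h)$ be the ideal of its partial derivatives.
Mather and Yau \cite{MY82} showed that, given $n$, the singularity can be recovered from its \emph{Tyurina algebra} $\calO/\ideal{h,J(h)}$.
The derivations of this algebra form the \emph{Yau algebra}, and a theorem of Yau \cite[Thm.~2]{Yau91} states that it is solvable.
Halperin conjectured the corresponding statement for zero-dimensional complete intersections, and Kraft and Procesi \cite{KP87} proved it for homogeneous equations.

Schulze \cite[Thm.~1]{Sch10} then found a numerical criterion that makes sense for every fat point; see \cite{LYZ26} for a recent application.
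His proof was streamlined by Perepechko \cite[\S2]{Per14}, whose version is the simplest earlier one known to us.
In this note we give a simpler proof, based on a different idea.

\begin{thm}[Schulze]\label{main}
If a zero-dimensional local $\CC$-algebra $S$ satisfies
\[
\varepsilon_1(S)+1<\edim(S)+\ord(S),
\]
then $\Der_\CC S$ is solvable.
\end{thm}

As in \cite{Sch10}, the algebra $S$ is understood to be finite-dimensional over $\CC$, and we may disregard the trivial case $S=\CC$.
Let $\nn$ be its maximal ideal.
Any lift of a basis of $\nn/\nn^2$ to $\nn$ gives a presentation
\begin{equation}\label{pres}
S=R/I,\quad R=\CC[x_1,\dots,x_n],\quad \mm=\ideal{x_1,\dots,x_n},
\end{equation}
with an $\mm$-primary ideal $I\subseteq\mm^2$.
The \emph{embedding dimension} $\edim(S)$ is $n$, the \emph{order} $\ord(S)$ is the largest $m$ with $I\subseteq\mm^m$, and the \emph{first deviation} $\varepsilon_1(S)$ equals $\dim_\CC I/\mm I$ \cite[Thm.~2.3.2]{BH93}.
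These numbers depend only on $S$, and they are the same if one uses power series instead of polynomials.

For a complete intersection we have $\varepsilon_1(S)=n$ and $m\ge2$, so the hypothesis of Theorem~\ref{main} holds.

\begin{cor}[Schulze]\label{ci}
Zero-dimensional local complete intersections over $\CC$, such as the Milnor algebras $\calO/J(h)$, have solvable Lie algebras of derivations.
\end{cor}

A Tyurina algebra may have order $2$ and $n+1$ relations, and then it just misses the criterion.
Schulze treats this case with a theorem of Kempf, and Perepechko by classifying the algebras on the boundary of the inequality.
We need neither: it suffices to apply the proof of Theorem~\ref{main} to a smaller space of relations.

\begin{cor}[Yau]\label{yau}
All Yau algebras are solvable.
\end{cor}

\begin{rmk}\label{compare}
If $\Der_\CC S$ is not solvable, then $\fsl_2(\CC)$ acts linearly on the variables and on a minimal system of relations.
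We take this first step from \cite{Sch10}, where it is traced to M\"uller \cite[Hilfssatz~2]{Mue86}, and we carry it out as in \cite{Per14}.
Both earlier proofs go on to decompose these modules into irreducible ones and to order the highest weight vectors.
They apply Krull's height theorem along a flag of coordinate subspaces, match each highest weight variable with a relation, estimate the weights of these relations, and add up dimensions.

We replace all of this by one observation.
The relations map a nonconstant unipotent orbit that passes near the origin to a curve of degree at least $m$, so the degrees $1,\dots,m-1$ do not occur.
As a result, $m-1$ relations can be dropped and the origin remains an isolated zero.
At least $n$ relations must be left, and this is the theorem.
\end{rmk}

\section{Proofs}

In the two lemmas below, $m\ge2$ and $f\colon\CC^n\to\CC^r$ is a polynomial map whose components lie in $\mm^m$ and which has an isolated zero at the origin.
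A \emph{curve} is a vector of polynomials in one complex variable $t$, and its degree is the largest degree of a component.

\begin{lem}\label{gap}
For each $d$ there is a $\rho>0$ such that every curve $\gamma$ in $\CC^n$ with $\deg\gamma\le d$, $\deg(f\circ\gamma)<m$, and $|\gamma(0)|<\rho$ is constant.
\end{lem}

\begin{proof}
Give the finite-dimensional space of curves of degree at most $d$ the norm $\|\gamma\|=\max_{|t|\le1}|\gamma(t)|$.
The conditions $\|\gamma\|=1$ and $\deg(f\circ\gamma)<m$ define a compact subset $K$.
No $\gamma\in K$ has $\gamma(0)=0$.
Otherwise $t^m$ would divide $f\circ\gamma$, so $f\circ\gamma=0$, and then $\gamma=0$ because the zero of $f$ is isolated.
Hence there is a $\rho\in(0,1)$ with $|\gamma(0)|\ge\rho$ for all $\gamma\in K$.

Suppose that a curve $\gamma$ as in the statement is not constant.
Then it is unbounded, while $|\gamma(0)|<1$, so $t\mapsto\gamma(ct)$ has norm $1$ for some $c>0$.
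This curve lies in $K$ and starts at $\gamma(0)$, which contradicts $|\gamma(0)|<\rho$.
\end{proof}

\begin{lem}\label{drop}
Suppose that there are nilpotent matrices $A\ne0$ and $B$ with
\begin{equation}\label{equiv}
f(e^{tA}v)=e^{tB}f(v)\quad\text{for all }t\in\CC,\ v\in\CC^n.
\end{equation}
Then $r\ge n+m-1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{gap} with $d=n$ to the curves $\gamma(t)=e^{tA}v$, where $|v|<\rho$.
If $B^mf(v)=0$, then $\deg(f\circ\gamma)<m$ by \eqref{equiv}, so $\gamma$ and $f\circ\gamma$ are constant.
Thus, for $|v|<\rho$,
\begin{equation}\label{key}
B^mf(v)=0\quad\Longrightarrow\quad Av=0\ \text{ and }\ Bf(v)=0.
\end{equation}
Since $A\ne0$, this shows that $B^m\ne0$.
As $B$ is nilpotent, the inclusions $\ker B\subset\ker B^2\subset\dots\subset\ker B^m$ are therefore strict, and we can write
\[
\ker B^m=\ker B\oplus L,\quad\dim L\ge m-1.
\]
If $|v|<\rho$ and $f(v)\in L$, then $f(v)\in L\cap\ker B=0$ by \eqref{key}.
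So the origin is still an isolated zero of the composite $\CC^n\to\CC^r\to\CC^r/L$.
By Krull's height theorem, it takes at least $n$ equations to cut out an isolated point in $\CC^n$.
Hence $r-\dim L\ge n$.
\end{proof}

It remains to produce $f$, $A$, and $B$.
We use two textbook facts \cite[Chs.~III, IV]{Jac79}.
By Levi's theorem, a finite-dimensional complex Lie algebra that is not solvable has a nonzero semisimple subalgebra, and hence contains $\fsl_2(\CC)$.
By Weyl's theorem, finite-dimensional $\fsl_2(\CC)$-modules, and hence sums of such modules, are completely reducible.
Recall also that the standard generator $X\in\fsl_2(\CC)$ is nilpotent on every finite-dimensional module, since the relation $2X=[H,X]$ gives $\tr X^k=0$ for all $k\ge1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Der_\CC S$ is not solvable, and choose a subalgebra $\fs\cong\fsl_2(\CC)$.
Every derivation $\delta$ of $S$ preserves $\nn$ and $\nn^2$, because the automorphisms $e^{t\delta}$ do.
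So $\nn=V\oplus\nn^2$ for some $\fs$-module $V$.
Use a basis of $V$ for the presentation \eqref{pres}.
Then $\fs$ acts on $R=\Sym V$ by derivations that preserve degrees, and $R\to S$ is equivariant.
Hence $I$ and $\mm I$ are submodules of the completely reducible module $R$, and $I=W\oplus\mm I$ for some $\fs$-module $W$.

Let $f=(f_1,\dots,f_r)$ be a basis of $W$, so that $r=\varepsilon_1(S)$ and $f_i\in\mm^m$ for $m=\ord(S)$.
By Nakayama's lemma the $f_i$ generate $IR_\mm$, so $f$ has an isolated zero at the origin.
Regarding $x$ and $f$ as columns, we have $Xx=Ax$ and $Xf=Bf$ with nilpotent complex matrices $A$ and $B$.
Here $A\ne0$, because $X\ne0$ and $V$ generates $S$.
The automorphism $e^{tX}$ of $R$ substitutes $e^{tA}x$ for $x$ and sends $f$ to $e^{tB}f$, which is \eqref{equiv}.
Lemma~\ref{drop} now gives $\varepsilon_1(S)+1\ge n+m$, contrary to the hypothesis.
\end{proof}

\begin{rmk}
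For $I=\ideal{x,y}^m\subset\CC[x,y]$ and $X=x\,\partial/\partial y$, the proof of Lemma~\ref{drop} can be carried out by dropping the $m-1$ mixed monomials of degree $m$ and keeping $x^m,y^m$.
Here $r=n+m-1$, so the bound is attained.
The weight count of \cite{Sch10,Per14} gives the finer estimate $r\ge n+(m-1)\rk A$ in terms of the $\fs$-action, which Theorem~\ref{main} does not require.
Lemma~\ref{drop}, on the other hand, does not assume an action of $\fsl_2(\CC)$.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{yau}]
Let $S=\calO/\ideal{h,J(h)}\ne\CC$.
Removing from $h$ a nondegenerate quadratic form in separate variables does not change $S$.
By the splitting lemma we may thus assume that $h$ has order at least $3$, so that $\edim(S)=n$.
Suppose that $\Der_\CC S$ is not solvable, and take $\fs$, $V$, $R$, and $I$ as in the preceding proof.
The ideal $\ideal{h,J(h)}$ does not depend on coordinates, so we may assume that the coordinates of $\calO$ lift the chosen basis of $V$.
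Then $R\subset\calO$ and $I\calO=\ideal{h,J(h)}$.

For a nonzero holomorphic arc $\alpha\colon(\CC,0)\to(\CC^n,0)$, let $\nu_\alpha(g)$ be the vanishing order of $g\circ\alpha$.
Its minimum $\nu_\alpha(I)$ on $I$ is finite, and it is also the minimum on $I\calO$.
The ideal
\[
N=\{g\in I\calO\mid\nu_\alpha(g)>\nu_\alpha(I)\text{ for all }\alpha\}
\]
contains $\mm I\calO$.
It also contains $h$, because $h(0)=0$ and, by the chain rule, $(h\circ\alpha)'$ has order at least $\nu_\alpha(I)$.
So the $n$ partial derivatives of $h$ span $I\calO/N$ over $\CC$.
The linear substitutions $e^{t\delta}$, $\delta\in\fs$, preserve $I$ and permute the arcs, so $I\cap N$ is an $\fs$-submodule.
We can therefore write $I=W\oplus(I\cap N)$ with an $\fs$-module $W$ of dimension at most $n$.

By the definition of $N$, each minimum $\nu_\alpha(I)$ is attained on $W$.
The zero set of $W$ thus contains no arc $\alpha$, and by the curve selection lemma the origin is an isolated point of it.
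As before, a basis $f$ of $W\subset\mm^2$ satisfies \eqref{equiv}.
Lemma~\ref{drop} gives $\dim W\ge n+1$, a contradiction.
\end{proof}

\begin{rmk}
The proof that $h\in N$ is the classical argument showing that $h$ is integral over $\mm J(h)$; see \cite[\S7.1]{HS06}.
The rescaling in Lemma~\ref{gap} is a finite-dimensional form of a device familiar from the theory of normal families \cite{Zal75}.
\end{rmk}

\end{document}
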